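\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Level sets of holomorphic one-forms]{Linearity up to Doubling and Murphy's Law for Zeros of Holomorphic One-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W^i(X)$ be the set of holomorphic 1-forms on a smooth projective variety $X$ that vanish in codimension at most $i$. We prove a converse to a theorem of Green and Lazarsfeld: if all simple factors of $\Alb(X)$ have dimension greater than $i$, then $W^i(X)$ is contained in the linear set defined by the cohomology jump loci in degrees at most $2i$. Both the hypothesis and the bound are sharp.

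We also determine where linearity breaks down. The set $W^1(X)$ is always a finite union of vector subspaces, the components of $W^2(X)$ are scrolls over curves, and every projective variety is the projectivization of $W^3(X)$ for a smooth fourfold $X$ in an abelian variety. Finally, every chain of cones is the chain of level sets immediately below the top one on some canonically polarized manifold.
\end{abstract}
\maketitle

\section{Introduction}

The zeros of holomorphic 1-forms control the cohomology of rank-one local systems on an irregular variety. For a smooth projective variety $X$, Budur-Wang-Yoon \cite{BWY16} consider the \textit{lower level sets}
\[
W^i(X):=\{\omega\in H^0(X,\Omega_X^1)\mid Z(\omega)\neq\emptyset,\ \codim Z(\omega)\leq i\},
\]
which are closed cones. Their cohomological counterparts are the sets $V^i(X)$ of holomorphic 1-forms $\omega$ such that the complex $(H^\bullet(X,\CC),\wedge\omega)$ fails to be exact in some degree $\leq i$. By Green-Lazarsfeld \cite[Proposition 3.4]{GL87},
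\[
V^i(X)\subseteq W^i(X).
\]
Each $V^i(X)$ is \textit{linear}, that is, a finite union of vector subspaces. This raises two problems. To what extent can the inclusion be reversed? And how much of the linearity is inherited by $W^i(X)$ (see \cite[Question 1.10]{DHL24})?

There are negative answers to the naive form of both questions. Du-Hao-Li-Wang \cite{DHLW26} construct a fourfold in an abelian variety whose $W^3$ is not linear. They build on a threefold of Wang-Zhang with non-linear $W^2$, also recalled in \cite{DHLW26}, and they begin the study of forms whose zeros are not explained by cohomology jump loci. Corr\^ea-Koll\'ar-Schreieder-Wang \cite{CKSW26} show that all holomorphic 1-forms can have zeros even when $X$ fibres over the circle.

In the first part of this article, we show that the inclusion can nevertheless be reversed after doubling the index, unless the Albanese variety has a small factor. Write $A_\omega$ for the smallest quotient $\Alb(X)/B$, with $B$ an abelian subvariety, from which $\omega$ is pulled back.

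\begin{theorem}[{=Theorem \ref{thm:double} and Proposition \ref{prop:sharp}}]\label{intro:double}
Let $X$ be a smooth projective variety and $\omega\in W^i(X)$. Then there is an abelian subvariety $G\subseteq A_\omega$ of dimension $g\leq i$ such that all holomorphic 1-forms pulled back from $A_\omega/G$ lie in $V^{2(i-g)}(X)$. In particular, if every simple factor of $\Alb(X)$ has dimension $>i$, then
\[
V^i(X)\subseteq W^i(X)\subseteq V^{2i}(X)\subseteq W^{2i}(X).
\]
For each $i\geq1$, the middle inclusion becomes false if $2i$ is replaced by $2i-1$, or if simple factors of dimension $i$ are allowed.
\end{theorem}

Under this hypothesis, therefore, the span of each component of $W^i(X)$ lies in $W^{2i}(X)$. The idea of the proof is to follow a component of $Z(\omega)$ through the decomposition theorem for $X\to A_\omega$. Either the summand that sees it has positive Euler characteristic, or that summand is constant along an abelian subvariety, and hard Lefschetz forces this subvariety to be small. The use of the decomposition theorem to relate jump loci to fibre dimensions is due to Popa-Schnell \cite{PS13} and Kr\"amer-Weissauer \cite{KW15}.

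For the first two levels we need no hypothesis, and we obtain a classification. A \textit{scroll} in a vector space $V$ is a cone $\bigcup_{p\in\Sigma}\cL_p$, where $\Sigma$ is a smooth projective curve and $\cL$ is a subbundle of $V\otimes\cO_\Sigma$. Vector subspaces are scrolls.

\begin{theorem}[{=Theorems \ref{thm:low} and \ref{thm:low-real}}]\label{intro:low}
Let $X$ be a smooth projective variety.

1) $W^1(X)$ is linear.

2) Every irreducible component of $W^2(X)$ is a scroll whose span lies in $W^3(X)$.

Conversely, every linear set occurs as $W^1$ of a surface, and every scroll occurs as $W^2$ of a threefold.
\end{theorem}

Forms vanishing along divisors were studied earlier by Spurr \cite{Spu88}. In the second part of this article, we show that no restriction on the isomorphism type survives at the third level.

\begin{theorem}[{=Theorem \ref{thm:murphy}}]\label{intro:murphy}
For every nonempty reduced projective scheme $Y$, there is a smooth projective fourfold $X$ with ample canonical bundle such that $W^2(X)=\{0\}$ and $\PP(W^3(X))\cong Y$.
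\end{theorem}

In higher dimensions one can also prescribe the Albanese variety, the embedding of the cone, and any number of levels at once.

\begin{theorem}[{=Theorem \ref{thm:chain}}]\label{intro:chain}
Let $A\neq0$ be an abelian variety and let $C_1\supseteq\dots\supseteq C_m$ be closed cones in $H^0(A,\Omega_A^1)$. For every sufficiently large $n$, there is a smooth projective $n$-fold $X$ with ample canonical bundle and Albanese variety $A$ such that $W^{n-l}(X)=C_l$ for $1\leq l\leq m$.
\end{theorem}

Both theorems are proved by prescribing the differential of the Albanese map along a contracted subvariety. A Lefschetz theorem for level sets (Proposition \ref{prop:lefschetz}) then makes the canonical bundle ample and adjusts the dimension. It also shows that, at the cost of enlarging the Albanese variety, all examples in Theorems \ref{intro:low}--\ref{intro:chain} can be taken to be smooth subvarieties of abelian varieties. For instance, there is a smooth threefold in an abelian variety whose $W^2$ is the cone over a smooth conic. This is the smallest dimension in which the phenomenon of \cite[Theorem 1.4]{DHLW26} can occur.

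We do not decide whether, for $i\geq3$, the span of a component of $W^i(X)$ lies in $W^{2i}(X)$ without a hypothesis on $\Alb(X)$. In particular, we do not treat the linearity of $W^{\dim X}(X)$ in general.

\subsection{Notation and Conventions.}

We work over $\CC$, and varieties are irreducible. Cones contain the origin, zero loci are set-theoretic, and $\PP(V)$ is the space of lines in $V$. A cone $C\subseteq V$ \textit{occurs as} $W^i(X)$ if some injective linear map $V\to H^0(X,\Omega_X^1)$ sends $C$ onto $W^i(X)$.

For an abelian variety $A$, put $V_A:=H^0(A,\Omega^1_A)$, and identify it with each cotangent space of $A$. If $A$ is a quotient of $\Alb(X)$, we regard $V_A$ as a subspace of $H^0(X,\Omega_X^1)$.

For a subvariety $S\subseteq A$, let $\Lambda(S)\subseteq V_A$ be the closure of the union of the conormal spaces $N^*_{S,s}$, where $s$ runs over any dense open subset of $S_{\mathrm{reg}}$. It is a vector subspace, namely $V_{A/B}$ with $B$ the connected stabilizer of $S$ \cite[Proposition 3.2]{DHL24}.

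\section{Linearity properties of lower level sets}

\subsection{Zeros of holomorphic 1-forms and cohomology jump loci}

For $\omega\in H^0(X,\Omega_X^1)$, let $B_\omega$ be the largest abelian subvariety of $\Alb(X)$ on which $\omega$ restricts to zero, so that $A_\omega=\Alb(X)/B_\omega$.

\begin{theorem}\label{thm:double}
Let $X$ be a smooth projective variety and $\omega\in W^i(X)$. Then there is an abelian subvariety $G\subseteq A_\omega$ of dimension $g\leq i$ such that
\[
V_{A_\omega/G}\subseteq V^{2(i-g)}(X).
\]
If every simple factor of $\Alb(X)$ has dimension $>i$, then $W^i(X)\subseteq V^{2i}(X)$.
\end{theorem}

We first collect three lemmas. The last two are known.

\begin{lemma}\label{lem:contract}
The morphism $X\to A_\omega$ contracts every irreducible component $Z$ of $Z(\omega)$ to a point.
\end{lemma}

\begin{proof}
The form $\omega$ pulls back to zero on a resolution $\widetilde Z$ of $Z$, hence on $\Alb(\widetilde Z)$. So the image of $\Alb(\widetilde Z)\to\Alb(X)$ lies in $B_\omega$.
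\end{proof}

\begin{lemma}[{\cite{Sim93}, \cite{BW15}}]\label{lem:jump}
Let $\mathcal V^j(X)$ be the closed set of rank-one local systems $M$ on $X$ with $H^m(X,M)\neq0$ for some $m\leq j$. Then $V^j(X)$ is the intersection of $H^0(X,\Omega_X^1)$ with the tangent cone of $\mathcal V^j(X)$ at the trivial local system. It is a finite union of subspaces $V_{\Alb(X)/B}$, with $B$ an abelian subvariety.
\end{lemma}

\begin{lemma}[{\cite{FK00}, \cite{KW15}, \cite[\S7]{Sch15}}]\label{lem:perverse}
Let $\cP$ be a simple perverse sheaf on an abelian variety $A$. Then there are an abelian subvariety $G\subseteq A$ of dimension $g\geq0$, a rank-one local system $L$ on $A$, and a simple perverse sheaf $\cP'$ on $A/G$ with $\chi(\cP')>0$, such that
\[
\cP\cong L\otimes\varphi^*\cP'[g],
\]
where $\varphi\colon A\to A/G$ is the quotient map. For a general rank-one local system $M$ on $A/G$, the group $\HH^j(A/G,\cP'\otimes M)$ vanishes for $j\neq0$, and hence is nonzero for $j=0$.
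\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Put $n=\dim X$ and $A=A_\omega$, and let $b\colon X\to A$ be the natural morphism. We may assume $i\leq n$. By Lemma \ref{lem:contract}, some fibre $F=b^{-1}(y)$ has dimension $\geq n-i$. The decomposition theorem and the relative hard Lefschetz theorem \cite{BBD82} give
\begin{equation}\label{eq:decomp}
Rb_*\CC_X[n]\cong\bigoplus_k\cP_k[-k],\qquad \cP_{-k}\cong\cP_k,
\end{equation}
where the $\cP_k$ are semisimple perverse sheaves.

\textbf{Step 1. We choose a summand of \eqref{eq:decomp}.}

The restriction map $H^{2(n-i)}(X,\CC)\to H^{2(n-i)}(F,\CC)$ is nonzero on the $(n-i)$-th power of an ample class. By proper base change, it is the map from the hypercohomology of $Rb_*\CC_X$ to its stalk at $y$. Hence there are an integer $k$ and a simple summand $\cP$ of $\cP_k$ such that
\[
\HH^j(A,\cP)\longrightarrow\cH^j(\cP)_y,\qquad j:=n-2i-k,
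\]
is nonzero. Write $\cP\cong L\otimes\varphi^*\cP'[g]$ as in Lemma \ref{lem:perverse}. If $L|_G$ were nontrivial, then $R\varphi_*L=0$, and $\cP$ would have no hypercohomology. So $L$ comes from $A/G$, and we may assume $\cP=\varphi^*\cP'[g]$.

A perverse sheaf has no cohomology sheaves in positive degrees. Since $\cH^j(\cP)\neq0$, we get $j+g\leq0$, that is,
\begin{equation}\label{eq:m}
m:=n-k-g\leq 2(i-g).
\end{equation}

\textbf{Step 2. The pullback of a general rank-one local system $M$ on $A/G$ has nonzero cohomology in degree $m$.}

By \eqref{eq:decomp}, $\cP$ is also a summand of $\cP_{-k}$. The projection formula then shows that $\HH^{-g}(A,\cP\otimes\varphi^*M)$ is a summand of $H^m(X,b^*\varphi^*M)$. The map $\varphi$ is a topologically trivial fibre bundle, so $\CC_{A/G}$ is a summand of $R\varphi_*\CC_A$. Therefore $\HH^{-g}(A,\cP\otimes\varphi^*M)$ contains $\HH^0(A/G,\cP'\otimes M)$, which is nonzero by Lemma \ref{lem:perverse}.

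\textbf{Step 3. Conclusion.}

Step 2 forces $m\geq0$, so $g\leq i$ by \eqref{eq:m}. Since $\mathcal V^m(X)$ is closed, it contains all rank-one local systems pulled back from $A/G$. Lemma \ref{lem:jump} gives $V_{A/G}\subseteq V^m(X)\subseteq V^{2(i-g)}(X)$.

The simple factors of $G$ are, up to isogeny, simple factors of $\Alb(X)$. If the latter all have dimension $>i$, then $G=0$ and $\omega\in V_A\subseteq V^{2i}(X)$.
\end{proof}

\subsection{Structure of the first two level sets}

\begin{theorem}\label{thm:low}
Let $X$ be a smooth projective variety of dimension $n$.

1) $W^1(X)$ is linear.

2) Every irreducible component of $W^2(X)$ is a scroll whose span lies in $W^3(X)$. If such a component is not a vector subspace, then $n\geq3$.
\end{theorem}

\begin{proof}
We will use the following observation. If $b\colon X\to A$ is the morphism to a quotient of $\Alb(X)$, then a form conormal to $b(X)$ at a smooth point vanishes along the fibre over that point. Hence
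\begin{equation}\label{eq:image}
\Lambda(b(X))\subseteq W^{\dim b(X)}(X).
\end{equation}

Let $T\neq\{0\}$ be an irreducible component of $W^i(X)$, where $i\in\{1,2\}$. The set $\mathcal Z=\{(x,\omega)\in X\times T\mid\omega(x)=0\}$ has an irreducible component $I$ that dominates $T$ and whose general fibre $I_\omega$ has pure dimension $n-j$, with $1\leq j\leq i$. Let $D\subseteq X$ be the closure of the image of $I$, and put $c=\codim D$.

\textbf{Step 1. We reduce to the case $(c,j)=(1,2)$.}

Let $B$ be the largest abelian subvariety of $\Alb(X)$ on which all forms in $T$ vanish. Put $A=\Alb(X)/B$, let $b\colon X\to A$ be the natural morphism, and put $S=b(D)$. There are only countably many abelian subvarieties, so $B_\omega=B$ for very general $\omega\in T$. For such $\omega$, the morphism $b$ contracts the components of $I_\omega$ by Lemma \ref{lem:contract}.

Now let $(x,\omega)\in I$ be very general. Then $x$ is a general point of $D$, and the fibre of $D\to S$ has dimension $\geq n-j$ at $x$. Moreover $db_x(T_xD)=T_{b(x)}S$ by generic smoothness, so $\omega\in N^*_{S,b(x)}$. We obtain
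\begin{equation}\label{eq:S}
c+\dim S\leq j,\qquad T\subseteq\Lambda(S).
\end{equation}
If $c=0$, then \eqref{eq:image} and \eqref{eq:S} give $T\subseteq\Lambda(S)\subseteq W^i(X)$, so $T=\Lambda(S)$. If $c=j$, then $I=D\times T$. The forms vanishing along $D$ make up a vector subspace of $W^i(X)$ that contains $T$, and hence equals $T$.

This proves 1). From now on $i=j=2$, $D$ is a prime divisor, and $\dim S\leq1$.

\textbf{Step 2. Conormal forms give sections of $\cO_X(-D)$.}

Let $s\in S_{\mathrm{reg}}$, let $F\subseteq D\cap b^{-1}(s)$ be a subvariety, and let $\omega\in N^*_{S,s}$. Choose a holomorphic function $u$ near $s\in A$ that vanishes on $S$ and has $du(s)=\omega$. Then $b^*u$ vanishes on $D$, so it defines a section $\sigma$ of $\cO_X(-D)|_F$. If $h$ is a local equation of $D$ and $b^*u=hv$, then $b^*\omega=v\,dh$ at the points of $F$. Hence
\begin{equation}\label{eq:sigma}
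Z(\sigma)\subseteq Z(\omega)\cap F,\quad\text{with equality on }D_{\mathrm{reg}}.
\end{equation}
In particular, if $\cO_X(-D)|_F$ is nontrivial, then $Z(\omega)\cap F$ is nonempty and has codimension at most one in $F$.

\textbf{Step 3. If $S$ is a point, then $T=V_A$.}

Apply Step 2 with $F=D$. Suppose that $\cO_X(-D)|_D$ is trivial. For general $(x,\omega)\in I$, the section $\sigma$ vanishes at $x$ by \eqref{eq:sigma}, so it vanishes identically. Then $I\subsetneq D\times T\subseteq\mathcal Z$, contrary to the choice of $I$. Thus $\cO_X(-D)|_D$ is nontrivial, and Step 2 gives $T\subseteq V_A\subseteq W^2(X)$.

\textbf{Step 4. If $S$ is a curve, then $T$ is a scroll.}

Let $\nu\colon\widetilde D\to X$ be a resolution of $D$, and let $\rho\colon\widetilde D\to\Sigma$ be the Stein factorization of $\widetilde D\to S$. For general $p\in\Sigma$, the set $F_p=\nu(\rho^{-1}(p))$ is irreducible of dimension $n-2$. These sets are the components of the general fibres of $D\to S$. Put
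\[
\cL=\ker\big(H^0(X,\Omega_X^1)\otimes\cO_\Sigma\longrightarrow\rho_*\nu^*\Omega_X^1\big).
\]
The target is torsion-free, so $\cL$ is a subbundle. By generic base change, for general $p$ the fibre $\cL_p$ consists of the forms vanishing along $F_p$. So the scroll $\bigcup_p\cL_p$ is an irreducible closed subset of $W^2(X)$. For very general $(x,\omega)\in I$, the component of $I_\omega$ through $x$ is one of these $F_p$. Hence the scroll contains $T$, and therefore equals $T$.

\textbf{Step 5. If $T$ is not a vector subspace, then $\dim b(X)\geq3$ and $\Lambda(S)\subseteq W^3(X)$.}

By Step 3, $S$ is a curve. Let $r\geq1$ be the rank of $db$ at a general point of $D$. If $r=1$, then $N^*_{S,s}\subseteq\cL_p$ for general $p\in\Sigma$ with image $s\in S$. This gives $T=\Lambda(S)$, which is excluded.

Suppose that $r=\dim b(X)=2$. On the open set where $db$ has rank two, the kernels of $V_A\to T_x^*X$ form a vector bundle. Its general fibre is a conormal space of $b(X)$, so all its fibres lie in $\Lambda(b(X))$. Thus $T\subseteq\Lambda(b(X))\subseteq W^2(X)$ by \eqref{eq:image}, which is again excluded. Therefore $\dim b(X)\geq3$.

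Let $M$ be the pullback of a general very ample divisor on $A$, and let $H$ be very ample on $X$. Cutting $M$ with $n-3$ general members of $|H|$ gives a smooth connected surface. On this surface, the restrictions of our divisors satisfy
\[
M^2>0,\qquad M\cdot D=0,\qquad H\cdot D>0,
\]
because $\dim b(X)\geq3$ and $\dim b(D)=1$. The Hodge index theorem gives $D^2\cdot M\cdot H^{n-3}<0$ on $X$. The cycle $D\cdot M$ is numerically a positive multiple of a general $F_p$. So $\cO_X(-D)|_{F_p}$ is nontrivial, and Step 2 gives $N^*_{S,s}\subseteq W^3(X)$ for general $s\in S$. Hence $\Lambda(S)\subseteq W^3(X)$. Since $\Lambda(S)$ is a vector subspace containing $T$, this proves 2).
\end{proof}

\section{Universality of lower level sets}

\subsection{Level sets of complete intersections}

A space $\cW$ of sections of a line bundle $L$ is called \textit{$k$-separating} if, for any $k$ distinct points $x_1,\dots,x_k$, it surjects onto $\bigoplus_l L\otimes\cO/\mathfrak m_{x_l}^2$. The sections of a sufficiently high power of an ample line bundle on a projective variety have this property.

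\begin{lemma}\label{lem:generic}
Let $U$ be a smooth quasi-projective variety of dimension $N$, and let $V$ be a $q$-dimensional space of regular 1-forms on $U$. Let $\cW\subseteq H^0(U,L)$ be finite-dimensional and $(q+1)$-separating, and let $s^0\in H^0(U,L)^r$ with $0<r<N$. Then for general $s\in s^0+\cW^r$, the zero scheme $X$ of $s$ is smooth of codimension $r$ or empty, and
\[
\dim Z(\omega|_X)\leq\max\{0,\ \dim Z(\omega)-r\}\qquad\text{for every }\omega\in V.
\]
\end{lemma}

\begin{proof}
Smoothness follows from generic smoothness, applied to the universal zero scheme. Put $k=q+1$ and $\rho=r(N+1)$. Fix an integer $e$ with $0\leq e\leq N$, and let $V_e\subseteq V$ be the constructible set of forms with $\dim Z(\omega)\leq r+e$.

Let $J\to U$ be the bundle of 1-jets of $L^{\oplus r}$, which has rank $\rho$. Let $R_\omega\subseteq J$ consist of the jets at points $x$ that have value zero and whose $r$ differentials are independent and span a space containing $\omega(x)$. In the fibre $J_x$, this set has codimension $r+(N-r)=N$ if $\omega(x)\neq0$, and codimension $r$ otherwise. Hence $\dim R_\omega\leq\rho+e$ for $\omega\in V_e$.

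Consider the constructible set of tuples $(s,\omega,x_1,\dots,x_k)$ such that $\omega\in V_e$, the $x_l$ are distinct, and the jet of $s$ at each $x_l$ lies in $R_\omega$. Since $\cW$ is $k$-separating, this set has dimension at most
\[
q+k(\rho+e)+(\dim\cW^r-k\rho)=\dim\cW^r+q+ke.
\]
So its fibre over a general $s$ has dimension at most $q+ke$. If some $\omega\in V_e$ had $\dim Z(\omega|_X)\geq e+1$, this fibre would have dimension at least $k(e+1)>q+ke$. Thus $\dim Z(\omega|_X)\leq e$ for all $\omega\in V_e$. There are finitely many values of $e$, so the lemma follows.
\end{proof}

Ample sections of a product with an elliptic curve are used in \cite{Deb95} and \cite{DHLW26} to construct special subvarieties of abelian varieties. Part 2) of the next proposition is a systematic version of this device.

\begin{proposition}\label{prop:lefschetz}
Let $P$ be a smooth projective variety and $n\geq2$.

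1) There is a smooth projective $n$-fold $X$ with ample canonical bundle such that $\Alb(X)=\Alb(P)$ and $W^i(X)=W^i(P)$ for all $i<n$.

2) Every abelian variety $B$ of dimension $>2n$ contains a smooth $n$-fold $X$ with ample canonical bundle such that $\Alb(X)=\Alb(P)\times B$ and $W^i(X)=W^i(P)\times\{0\}$ for all $i<n$.
\end{proposition}

\begin{proof}
Put $U=P\times\PP^{n+1}$ in case 1), and $U=P\times B$ in case 2). Forms with a nonzero component in $V_B$ have no zeros, so in both cases $W^i(U)$ is the pullback of $W^i(P)$. Let $N=\dim U$ and $r=N-n$. Let $X\subseteq U$ be a general complete intersection of $r$ members of a sufficiently high power of an ample line bundle. Then $K_X$ is ample, and $\Alb(X)=\Alb(U)$ by the Lefschetz hyperplane theorem.

Let $i<n$. If $\dim Z(\omega)\geq N-i$, then $Z(\omega|_X)\supseteq Z(\omega)\cap X$ has dimension $\geq n-i$. Conversely, if $\dim Z(\omega|_X)\geq n-i>0$, then $\dim Z(\omega)\geq N-i$ by Lemma \ref{lem:generic}. So $W^i(X)=W^i(U)$.

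In case 2), the subschemes of length two in the fibres of $U\to B$ form a family of dimension at most $2N-\dim B<2r$. Containing a given one imposes $2r$ conditions on the equations of $X$. Hence a general $X$ contains none of them, and $X\to B$ is a closed embedding.
\end{proof}

\subsection{Realizing the first two level sets}

\begin{theorem}\label{thm:low-real}
Every linear set occurs as $W^1(X)$ for a smooth projective surface $X$. Every scroll occurs as $W^2(X)$ for a smooth projective threefold $X$.
\end{theorem}

The threefold of Wang-Zhang is the blowup of a curve. A second blowup allows us to select an arbitrary subbundle of conormal forms.

\begin{lemma}\label{lem:blowup}
Let $A$ be an abelian variety and let $\Sigma\subseteq P_0:=A\times\PP^2$ be a point or a smooth curve. Let $\cL\subseteq V_A\otimes\cO_\Sigma$ be a nonzero subbundle contained in $N^*_{\Sigma/P_0}$. Then there is a birational morphism $\pi\colon P\to P_0$ from a smooth projective variety, which is an isomorphism away from $\Sigma$, with the following properties for $p\in\Sigma$ and $0\neq\omega\in V_A$.

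1) The fibre $\pi^{-1}(p)$ has pure codimension $1+\dim\Sigma$ in $P$.

2) If $\pi^*\omega$ has a zero on $\pi^{-1}(p)$, then $\omega$ kills $T_p\Sigma$.

3) The form $\pi^*\omega$ vanishes along a component of $\pi^{-1}(p)$ if and only if $\omega\in\cL_p$.
\end{lemma}

\begin{proof}
Let $P_1\to P_0$ be the blowup of $\Sigma$, with exceptional divisor $E=\PP(N_{\Sigma/P_0})$. The subvariety $R=\PP(\cL^\perp)\subseteq E$ is smooth, nonempty, and of codimension at least two in $P_1$. Let $P$ be the blowup of $P_1$ along $R$. Then $\pi^{-1}(p)$ has two components, the strict transform of $E_p$ and the preimage of $R_p$. This gives 1).

At a point $(p,\ell)\in E$, the differential of $P_1\to P_0$ has image $T_p\Sigma+\ell$. This gives 2). It also shows that the pullback $\omega_1$ of $\omega$ to $P_1$ does not vanish along $E_p$, and that it vanishes along $R_p$ exactly when $\omega\in\cL_p$. By the same formula for the second blowup, $\pi^*\omega$ vanishes on the whole fibre over a point of $R$ exactly when $\omega_1$ vanishes at that point. This proves 3).
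\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low-real}]
By Proposition \ref{prop:lefschetz}, it suffices to realize the given cone $C\subseteq V$ on a variety of any dimension. The cone $\{0\}$ is realized on an abelian variety, so assume $C\neq\{0\}$.

Suppose first that $C$ is the union of nonzero subspaces $L_1,\dots,L_k$. Choose an abelian variety $A$ and an identification $V=V_A$. Apply Lemma \ref{lem:blowup} at $k$ distinct points of $A\times\PP^2$, using $L_j$ at the $j$-th point. The resulting variety has $W^1=C$.

Now let $C=\bigcup_{p\in\Sigma}\cL_p$ be a scroll. Put $L_0=\bigcap_p\cL_p$ and write $V=L_0\oplus V_1$.

\textbf{Step 1. There are a double cover $\tau\colon\Sigma'\to\Sigma$ of genus $\geq2$ and a linear map $\psi\colon V\to H^0(\Sigma',K_{\Sigma'})$ with kernel $L_0$, such that $\psi(v)$ vanishes at $p$ whenever $v\in\cL_{\tau(p)}$.}

Let $K=\CC(\Sigma)$. The space $V_1$ injects into the generic fibre of $(V\otimes\cO_\Sigma)/\cL$, which we identify with $K^r$. The coordinates of elements of $V_1$ span a finite-dimensional complex vector space, whose nonzero elements have bounded order at a fixed point of $\Sigma$. If $t$ is a uniformizer there and $N\gg0$, the $K$-linear map $(f_j)\mapsto\sum_jt^{jN}f_j$ is therefore injective on $V_1$. We obtain a linear map $V\to K$, $v\mapsto f_v$, with kernel $L_0$, such that $f_v(p)=0$ for general $p$ and all $v\in\cL_p$.

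Choose a divisor $\Delta$ of large degree such that all $f_v$ lie in $H^0(\cO_\Sigma(\Delta))$. Let $\tau$ be the double cover defined by $\cO_\Sigma(\Delta-K_\Sigma)$ and a smooth member of $|2(\Delta-K_\Sigma)|$. Then $K_{\Sigma'}\sim\tau^*\Delta$, and we put $\psi(v)=\tau^*f_v$. The required vanishing holds for general $p$, hence for all $p$.

\textbf{Step 2. We construct the variety.}

Choose an abelian variety $A_0$ with $V_{A_0}=L_0$, and put $A=A_0\times\mathrm{Jac}(\Sigma')$. The projection to $L_0$ and the map $\psi$ embed $V$ in $V_A=L_0\oplus H^0(K_{\Sigma'})$. Embed $\Sigma'$ in $A\times\PP^2$ by the Abel-Jacobi map, with constant components in $A_0$ and $\PP^2$. By Step 1, $\tau^*\cL$ lies in the conormal bundle of $\Sigma'$. Let $P$ be given by Lemma \ref{lem:blowup}.

By part 3) of that lemma, $C\subseteq W^2(P)$. Let $\omega\in V_A\setminus C$. Then $\omega\notin L_0$, so $\omega|_{\Sigma'}\neq0$. By part 2), the zeros of $\omega$ on $P$ lie in finitely many fibres $\pi^{-1}(p)$. By parts 1) and 3), they have codimension at least three. Thus $W^2(P)=C$.
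\end{proof}

\subsection{Murphy's law}

\begin{theorem}\label{thm:murphy}
For every nonempty reduced projective scheme $Y$, there is a smooth projective fourfold $X$ with ample canonical bundle such that $W^2(X)=\{0\}$ and $\PP(W^3(X))\cong Y$.
\end{theorem}

\begin{theorem}\label{thm:chain}
Let $A\neq0$ be an abelian variety and let $C_1\supseteq\dots\supseteq C_m$ be closed cones in $V_A$. For every sufficiently large $n$, there is a smooth projective $n$-fold $X$ with ample canonical bundle and Albanese variety $A$ such that $W^{n-l}(X)=C_l$ for $1\leq l\leq m$.
\end{theorem}

Both results rest on the following proposition, which turns a linear system of sections of a vector bundle into a space of holomorphic 1-forms.

\begin{proposition}\label{prop:realize}
Let $A$ be an abelian variety of dimension $q\geq1$. Let $D$ be a positive-dimensional product of projective spaces, let $H$ be a very ample line bundle on $D$, and put $\Gamma=H^0(D,H)^{\oplus c}$ with $c\geq1$. Let $\sigma\in\Hom(V_A,\Gamma)$, and let $\cG\subseteq\Hom(V_A,\Gamma)$ be a nonempty Zariski open subset.

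Then there are a smooth projective variety $P$ of dimension $\dim D+c$ with Albanese variety $A$, disjoint copies $D_0,\dots,D_l\subseteq P$ of $D$, and maps $\sigma_0=\sigma$ and $\sigma_1,\dots,\sigma_l\in\cG$, such that for every nonzero $\omega\in V_A$:

1) $Z(\omega)\cap D_j=Z(\sigma_j(\omega))$ for all $j$;

2) $\omega$ has only finitely many zeros on $P\setminus\bigcup_jD_j$.
\end{proposition}

\begin{proof}
Put $\cF=H^{\oplus c}$ and $Q=\mathrm{Proj}_D\Sym(\cO_D\oplus\cF)$. Then $H^0(\cO_Q(1))=\CC z\oplus\Gamma$. We identify $D$ with the section of $Q\to D$ on which $\Gamma$ vanishes. Its conormal bundle is $\cF$, and for $\gamma\in\Gamma$ the differential of $\gamma/z$ along $D$ is $\gamma$. The line bundle $\cO_Q(1)$ maps $Q$ onto the projective cone over $D\times\PP^{c-1}$. It contracts $D$ to the vertex and embeds $Q\setminus D$. In particular, it is nef and big.

\textbf{Step 1. We define $P$ as a complete intersection in $Q\times A$.}

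Choose a very ample line bundle $\Theta$ on $A$ whose sections are $(q+1)$-separating. Let $\theta_1,\dots,\theta_q$ be general sections of $\Theta$ vanishing at $0$. Their common zero scheme $\Xi$ is finite and reduced, and it contains $0$.

Let $\ell_1,\dots,\ell_q\in\Gamma\otimes H^0(\Theta)$. For $\xi\in\Xi$, trivialize $\Theta$ near $\xi$. Then the $d\theta_j(\xi)$ form a basis of $V_A$, and we define $\sigma_\xi\in\Hom(V_A,\Gamma)$ by
\[
\sigma_\xi(d\theta_j(\xi))=\ell_j(\xi).
\]
Choose the $\ell_j$ general subject to $\sigma_0=\sigma$. Since $\Theta$ separates $0$ from each $\xi\neq0$, we have $\sigma_\xi\in\cG$ for all $\xi\in\Xi\setminus\{0\}$.

Let $\cW_Q\subseteq H^0(\cO_Q(m))$ be the image of $\Sym^2\Gamma\otimes\Sym^{m-2}H^0(\cO_Q(1))$. For $m\gg0$ it is $(q+1)$-separating on $Q\setminus D$. Indeed, $\cO_Q(1)$ embeds $Q\setminus D$, and a general $\gamma\in\Gamma$ vanishes at none of finitely many given points of $Q\setminus D$. It follows that $\cW=\cW_Q\otimes H^0(\Theta)$ is $(q+1)$-separating on $(Q\setminus D)\times A$. For general $w_1,\dots,w_q\in\cW$, let $P\subseteq Q\times A$ be the zero scheme of the sections
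\[
s_j=z^m\theta_j-z^{m-1}\ell_j+w_j\in H^0(\cO_Q(m)\boxtimes\Theta),\qquad 1\leq j\leq q.
\]

\textbf{Step 2. The scheme $P$ is smooth and satisfies 1) and 2).}

Nonzero forms in $V_A$ have no zeros on $(Q\setminus D)\times A$. By Lemma \ref{lem:generic}, $P$ is smooth of codimension $q$ in this open set, and each such form has finitely many zeros on this part of $P$.

Next, $P\cap(D\times A)=D\times\Xi$. The $w_j$ vanish to order two along $D\times A$, so at $(x,\xi)\in D\times\Xi$ we have
\[
d(s_j/z^m)=\big(-\ell_j(\xi)(x),\ d\theta_j(\xi)\big)\in T_x^*Q\oplus V_A.
\]
Hence $P$ is smooth at $(x,\xi)$ and \'etale over $Q$ there. Under the resulting identification of cotangent spaces, the value of $\omega\in V_A$ at $(x,\xi)$ is $\sigma_\xi(\omega)(x)\in\cF_x\subseteq T_x^*Q$. This proves 1) and 2), with the sets $D\times\{\xi\}$ as the copies of $D$.

\textbf{Step 3. The scheme $P$ is connected and $\Alb(P)=A$.}

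Let $A_1\to A$ be an isogeny and put $P_1=P\times_AA_1$. Then $P_1\subseteq Q\times A_1$ is a complete intersection of $q$ sections of a nef and big line bundle. The Koszul resolution and Kawamata-Viehweg vanishing give
\[
H^t(A_1,\cO)\cong H^t(Q\times A_1,\cO)\cong H^t(P_1,\cO)\qquad\text{for }t<\dim Q.
\]
This range includes $t=0,1$. Taking $A_1=A$, we see that $P$ is connected and that $\Alb(P)\to A$ is an isogeny. Taking $A_1=\Alb(P)$, we get a connected \'etale cover $P_1\to P$ with a section. So this isogeny has degree one.
\end{proof}

In each application below, $\cG$ is defined by an upper bound on $\dim Z(\tau(v))$ for all nonzero $v\in V_A$. Such a condition on $\tau$ is open, by semicontinuity of fibre dimension and properness of $D\times\PP(V_A)$.

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
Embed $Y$ in $\PP^m$, with $m\geq1$, so that it is cut out by quadrics. Regard these quadrics as linear functions on the space of symmetric $(m+1)\times(m+1)$ matrices, and let $V$ be their common kernel. The set
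\[
C=\{M\in V\mid\operatorname{rank}M\leq1\}
\]
is the cone over the second Veronese image of $Y$, so $\PP(C)\cong Y$. Choose an abelian variety $A$ and an identification $V_A=V$.

Let $D=\PP^{3m+2}$, with coordinates grouped into three column vectors $x,y,z$ of length $m+1$. Take $H=\cO(2)$, $c=2$, and
\[
\sigma(M)=(x^TMy,\ x^TMz).
\]
If $M$ has rank one, the two quadrics are nonzero and share a linear factor, so $Z(\sigma(M))$ has codimension one in $D$. If $M$ has rank at least two, the two quadrics are irreducible and not proportional, so $Z(\sigma(M))$ has codimension two.

Let $\cG$ consist of the maps $\tau$ such that $Z(\tau(M))$ has codimension two for all $M\neq0$. It contains $M\mapsto(x^TMx,\ y^TMy)$, since these are nonzero polynomials in disjoint sets of variables.

Let $P$ be given by Proposition \ref{prop:realize}. It has dimension $3m+4\geq7$, and each $D_j$ has codimension two in $P$. So a nonzero form vanishes in codimension three if it lies in $C$, and in codimension four otherwise. Thus $W^2(P)=\{0\}$ and $W^3(P)=C$. Now apply Proposition \ref{prop:lefschetz} with $n=4$.
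\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Identify $V_A$ with $\CC^q$. Choose $d\geq1$ such that each $C_l$ is the zero set of finitely many forms $F_{l,\alpha}$ of degree $d$. Let $D=\PP^{q-1}\times\PP^m$, with coordinates $x_1,\dots,x_q$ and $y_0,\dots,y_m$, and let $H=\cO(d,1)$. For $v\in\CC^q$, let $\sigma(v)$ have the components
\[
(v_ax_b-v_bx_a)\,x_e^{d-1}y_l\quad(0\leq l\leq m),\qquad
v_aF_{l,\alpha}(x)\,y_l\quad(1\leq l\leq m),
\]
for all $a,b,e$ and $\alpha$. For large $n$, add zero components until there are $c=n-\dim D$ of them. If $v\neq0$, then
\[
Z(\sigma(v))=\{[v]\}\times\{y\in\PP^m\mid y_l=0\text{ for all }l\geq1\text{ with }v\notin C_l\}.
\]
Since the cones are nested, this set has dimension $\geq l$ if and only if $v\in C_l$.

Let $\cG$ consist of the maps $\tau$ such that $\tau(v)$ has no zeros for all $v\neq0$. It is nonempty once $c\geq q\,h^0(H)$: take as components the products $v_ah$, with $h$ running through a basis of $H^0(H)$. Proposition \ref{prop:realize} gives an $n$-fold $P$ with Albanese variety $A$ and $W^{n-l}(P)=C_l$ for $1\leq l\leq m$. We conclude by part 1) of Proposition \ref{prop:lefschetz}.
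\end{proof}

\begin{remark}
Using part 2) of Proposition \ref{prop:lefschetz} in the proofs of Theorems \ref{thm:low-real}, \ref{thm:murphy} and \ref{thm:chain} gives the same level sets on smooth subvarieties of abelian varieties. For example, every abelian sevenfold contains a smooth threefold whose $W^2$ is the cone over a smooth conic. By Theorem \ref{thm:low}, all level sets of curves and surfaces are linear.
\end{remark}

\subsection{Sharpness of Theorem \ref{thm:double}}

\begin{proposition}\label{prop:sharp}
Let $i\geq1$.

1) There is a smooth projective variety $X$ with simple Albanese variety of dimension $>i$ such that $W^i(X)\neq\{0\}$ and $V^{2i-1}(X)=\{0\}$.

2) There is a smooth projective variety $X$, all of whose simple Albanese factors have dimension $i$, such that $W^i(X)\neq\{0\}$ and $V^j(X)=\{0\}$ for all $j\geq0$.
\end{proposition}

\begin{proof}
1) Let $A$ be a simple abelian variety of dimension $q>i$, and identify $V_A$ with $\CC^q$. Let $D=\PP^{iq-1}$, with coordinates grouped into vectors $y_1,\dots,y_i$ of length $q$. Take $H=\cO(1)$ and $c=i$. Let $\cG$ consist of the maps for which every nonzero $v$ gives a zero locus of codimension $i$ in $D$. It contains $\tau(v)=(v^Ty_1,\dots,v^Ty_i)$.

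Choose a subspace $0\neq L\subsetneq V_A$, and let $\sigma$ be the composite of $\tau$ with an endomorphism of $V_A$ whose kernel is $L$. Let $X$ be the variety given by Proposition \ref{prop:realize}. Its dimension is $iq-1+i\geq2i$. Forms in $L$ vanish along $D_0$, which has codimension $i$, and all other forms vanish in codimension $2i$. Hence $W^i(X)=W^{2i-1}(X)=L$. Since $A$ is simple, Lemma \ref{lem:jump} shows that $V^{2i-1}(X)$ is either $\{0\}$ or $V_A$. It is contained in $L$, so it is $\{0\}$.

2) We use a rational cohomology torus of the kind studied in \cite{DJL17}. Let $A$ be a simple abelian variety of dimension $i$. Let $Y\to A$ be a double cover branched along a smooth ample divisor, with involution $\iota$, and let $t\in A$ have order two. Put
\[
X=(Y\times A)/\langle(y,a)\mapsto(\iota y,a+t)\rangle.
\]
The action is free, and translations act trivially on cohomology. So $X$ is smooth, and $X\to A\times A/\langle t\rangle$ induces an isomorphism of complex cohomology rings. Therefore $\Alb(X)$ is isogenous to $A^2$, and $(H^\bullet(X,\CC),\wedge\omega)$ is exact for every $\omega\neq0$.

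On the other hand, $K_Y$ is ample, so every holomorphic 1-form on $Y$ has a zero \cite{PS14}. Hence every form pulled back from the first factor $A$ vanishes along the image of some $\{y\}\times A$, which has codimension $i$ in $X$.
\end{proof}

\end{document}
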